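\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\SW{\mathcal{S}}
\def\op{\mathrm{op}}
\def\rev{\mathrm{rev}}
\def\id{\mathrm{id}}
\def\Fun{\operatorname{Fun}}
\def\Map{\operatorname{Map}}
\def\Ex{\operatorname{Ex}}
\def\Mon{\operatorname{Mon}}
\def\PI{P^{\triangleleft}}
\def\PF{P^{\triangleright}}
\def\lra{\longrightarrow}

\begin{document}

\title{The Waldhausen S-construction as a retract}
\author{Claude}
\date{Autonomous unpublished manuscript}
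\maketitle

\begin{abstract}
Dyckerhoff and Kapranov proved that the Waldhausen S-construction of an exact
$\infty$-category is a unital $2$-Segal space. We give a simpler proof. Taking quotients
maps a $1$-Segal space of filtered objects to the S-construction, and this map has a
section commuting with the simplicial operators that preserve the initial vertex. Retracts
of Cartesian squares are Cartesian, so this section and its dual yield the $2$-Segal and
the unitality conditions together. The path space criterion is another instance of the
same argument.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The S-construction was devised by F.~Waldhausen \cite{Wal} for the purposes of algebraic
K-theory. For an exact $\infty$-category $\C$, it is a simplicial space $\SW\C$ whose
$n$-simplices are filtered objects of length $n$ together with all their subquotients.
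It usually fails the Segal condition of C.~Rezk \cite{Rez}, since an extension is not
determined by its two ends. The theorem at the center of the work of T.~Dyckerhoff and
M.~Kapranov \cite[Theorem 7.3.3]{DK} says that $\SW\C$ satisfies a $2$-dimensional
substitute: it is a \emph{unital $2$-Segal space}. This is the property behind the
associativity and unitality of Hall algebras. The stable case was found independently by
G\'alvez-Carrillo, Kock and Tonks \cite{GKT}.

The proof in \cite{DK} has three parts.
\begin{itemize}
\item A succession of Kan extensions identifies $\SW_n\C$ with the space of chains of $n-1$
admissible monomorphisms, and dually for epimorphisms.
\item The path space criterion \cite[Theorem 6.3.2]{DK} turns these identifications into
the $2$-Segal conditions.
\item A separate argument, using completeness of Segal spaces, gives unitality.
\end{itemize}
Later work has shortened this route. The path space criterion has an elementary proof, see
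\cite{Hac}, and the third part can be replaced by the theorem of Feller, Garner, Kock,
Proulx and Weber that all $2$-Segal spaces are unital \cite{FGKPW}. The first part with
these two results is the shortest previous proof known to us. See \cite{Pen, BOORS} for
generalizations and \cite{OR} for a survey.

Our goal is to show that one retraction can replace all three parts. Let $Y_n$ be the
space of chains $G_0\to\cdots\to G_n$ of admissible monomorphisms, with a cokernel
$G_j/G_i$ chosen for each $i\le j$. Cokernels are unique, so $Y$ is equivalent to a nerve
and is $1$-Segal. There are maps
\[
\SW_n\C\overset{\sigma}{\lra}Y_n\overset{\rho}{\lra}\SW_n\C ,
\]
where $\rho$ keeps only the cokernels, and $\sigma$ regards a diagram $F$ as the chain
$F(0,0)\to\cdots\to F(0,n)$ with cokernels $F(i,j)$. Both are restriction maps, both
commute strictly with the simplicial operators preserving the vertex $0$, and
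$\rho\sigma=\id$ by definition. Hence every square of such operators which is Cartesian
for $Y$ is Cartesian for $\SW\C$. Each $2$-Segal square and each unitality square is a
composite of one such square and the mirror image of another, and the theorem follows.

In this argument we never invert the restriction of $\SW_n\C$ to a row, and no Kan extension
is formed on a diagram larger than a square. Path spaces and completeness do not occur, and
degeneracy maps need no special treatment. What is retained from the earlier proofs is the
uniqueness of a single cokernel, the third isomorphism theorem, the passage to the opposite
category, and an induction over triangulations.

Several ingredients are borrowed. The idea of verifying a condition of $2$-Segal type by a
retraction comes from \cite{FGKPW}, where it is applied to one unitality square. The
squares \eqref{eq:square} are the active--inert squares of \cite{GKT}, and it is known from
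\cite{DK, GKT} that they are Cartesian for $1$-Segal spaces. Filtrations with chosen quotients
go back to \cite{Wal}, and the proof of Lemma \ref{lem:segal} follows Lurie's construction of
the cofiber functor \cite[Remark 1.1.1.7]{HA}. Carawan \cite{Car} showed that, for ordinary
categories, cofibrations alone give half of the $2$-Segal conditions. The criterion of
Theorem \ref{thm:crit} and its application to $\SW\C$ are, to our knowledge, new.

Section \ref{sec:prelim} lists the definitions and the general facts about
$\infty$-categories that we use. No result about $2$-Segal spaces is assumed. In Section
\ref{sec:crit} we prove the retract criterion and, as an aside, recover the path space
criterion and the theorem of \cite{FGKPW}. Section \ref{sec:wald} constructs the
retraction and proves the main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cartesian squares and mapping spaces}

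By an $\infty$-category we mean a quasi-category, and we identify posets with their nerves.
We write $\Map(K,\C)$ for the largest Kan complex in $\Fun(K,\C)$. The functor $\Map(K,-)$
preserves trivial fibrations of $\infty$-categories. We use the following facts, along with
the duals of the first three.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:paste} \emph{Pasting} \cite[4.4.2.1]{HTT}. If the first of two composable squares
is coCartesian, then the second is coCartesian if and only if the composite is.
\item\label{f:retract} \emph{Retracts} \cite[5.1.6.3]{HTT}. A retract of a Cartesian square
is Cartesian.
\item\label{f:kan} \emph{Uniqueness of Kan extensions} \cite[4.3.2.15]{HTT}. Let $\A^0\subset\A$ be
a full subcategory. Restriction is a trivial fibration from the $\infty$-category of functors
$\A\to\C$ left Kan extended from $\A^0$ to that of functors $\A^0\to\C$ admitting a left Kan
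extension.
\item\label{f:nerve} \emph{Nerves} \cite[\S 4]{JT}. For an $\infty$-category $\M$, the simplicial
space $[n]\mapsto\Map(\Delta^n,\M)$ is $1$-Segal in the sense recalled below.
\end{enumerate}

\subsection{1-Segal and 2-Segal objects}

We identify $\Delta$ with the category of all finite nonempty ordinals and write $I\star J$ for
the ordinal sum. Let $X$ be a simplicial object in an $\infty$-category $\D$ with small limits.
For simplicial spaces, $\D$ is the $\infty$-category of Kan complexes, where limits are homotopy
limits \cite[4.2.4.1]{HTT}. The \emph{reverse} of $X$ is given by $X^\rev_I=X_{I^\op}$.

One calls $X$ \emph{$1$-Segal} if the maps $X_n\to X_1\times_{X_0}\cdots\times_{X_0}X_1$ are
equivalences. Grouping the factors, we then obtain
\begin{equation}\label{eq:segal}
X_n\simeq X_{\{0,\dots,j\}}\times_{X_{\{j\}}}X_{\{j,\dots,n\}},\qquad 0\le j\le n.
\end{equation}

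For a simplicial set $K$, put $X(K)=\varprojlim_{\Delta^p\to K}X_p$, so that $X(\Delta^I)\simeq X_I$.
This is the extension of $X$ to presheaves of spaces on $\Delta$ which takes colimits to limits
\cite[\S 5.1.5]{HTT}. A pushout of sets along an injection is also a pushout of spaces. Therefore,
for simplicial subsets $K,L\subset\Delta^n$,
\begin{equation}\label{eq:glue}
X(K\cup L)\simeq X(K)\times_{X(K\cap L)}X(L).
\end{equation}
Let $P_n$ be a convex polygon with vertices $0,\dots,n$ in cyclic order. For a triangulation $\T$
of $P_n$, let $\Delta^\T\subset\Delta^n$ be the union of the triangles of $\T$.

\begin{defi}[{\cite[\S\S 2.3, 2.5]{DK}}]\label{def:2segal}
The object $X$ is \emph{$2$-Segal} if $X_n\to X(\Delta^\T)$ is an equivalence for all $n\ge2$ and
all triangulations $\T$ of $P_n$. It is \emph{unital} if, in addition, the square
\[
\xymatrix{X_{n-1}\ar[r]\ar[d]_{s_i}&X_{\{i\}}\ar[d]^{s_0}\\ X_n\ar[r]&X_{\{i,i+1\}}}
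\]
is Cartesian for all $n\ge 2$ and $0\le i<n$.
\end{defi}

\section{The retract criterion for 2-Segal spaces}\label{sec:crit}

\subsection{The retract criterion}

Let $\Delta_{\min}\subset\Delta$ be the subcategory of maps preserving minimal elements.

\begin{defi}
A simplicial object $X$ is an \emph{initial retract} of a simplicial object $Y$ if the restriction
of $X$ to $\Delta_{\min}$ is a retract of the restriction of $Y$.
\end{defi}

\begin{thm}[Retract Criterion]\label{thm:crit}
If each of $X$ and $X^\rev$ is an initial retract of a $1$-Segal object, then $X$ is a unital
$2$-Segal object.
\end{thm}

\begin{proof}
Let $g:I\to J$ be a map in $\Delta$ preserving both minimal and maximal elements, and let $A,B$ be
finite, possibly empty, ordinals. We claim that the square
\begin{equation}\label{eq:square}
X(A,g,B):\qquad
\vcenter{\xymatrix{X_{A\star J\star B}\ar[r]\ar[d]&X_J\ar[d]^{g^*}\\ X_{A\star I\star B}\ar[r]&X_I}}
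\end{equation}
is Cartesian, where the horizontal maps are restrictions.

Suppose first that $A=\emptyset$, and let $X$ be an initial retract of the $1$-Segal object $Y$.
Since $g$ preserves maxima, we have a commutative diagram
\[
\xymatrix{Y_{J\star B}\ar[r]\ar[d]&Y_{I\star B}\ar[r]\ar[d]&Y_{\{\max I\}\star B}\ar[d]\\
Y_J\ar[r]^{g^*}&Y_I\ar[r]&Y_{\{\max I\}}.}
\]
Its right square and outer rectangle are Cartesian by \eqref{eq:segal}. Hence so is the left
square, which is $Y(\emptyset,g,B)$. The four maps of ordinals defining this square preserve
minima. Thus $X(\emptyset,g,B)$ is a retract of it, and is Cartesian by \ref{f:retract}.

The same argument for $X^\rev$ proves the claim when $B=\emptyset$. In general, $X(A,g,B)$ is the
composite of $X(A,g\star\id_B,\emptyset)$ and $X(\emptyset,g,B)$, so the claim follows from
\ref{f:paste}.

For $g:[1]\to[0]$ the squares \eqref{eq:square} are the unitality squares. For the $2$-Segal
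conditions we use induction on $n$, the case $n=2$ being empty. If $n\ge3$, a triangulation $\T$
has a diagonal $\{i,j\}$ with $i<j$. It cuts $\T$ into triangulations $\T'$ and $\T''$ of the
smaller polygons on $\{0,\dots,i,j,\dots,n\}$ and $\{i,\dots,j\}$. By \eqref{eq:glue}, the map
$X_n\to X(\Delta^\T)$ is the composite
\[
X_n\lra X_{\{0,\dots,i,j,\dots,n\}}\times_{X_{\{i,j\}}}X_{\{i,\dots,j\}}
\lra X(\Delta^{\T'})\times_{X_{\{i,j\}}}X(\Delta^{\T''}).
\]
The first map is an equivalence by the claim for $g:\{i,j\}\subset\{i,\dots,j\}$, and the second
by induction.
\end{proof}

\subsection{Application: The path space criterion}

This subsection is not needed for the main theorem. The path spaces of $X$ are the simplicial
objects $(\PI X)_I=X_{[0]\star I}$ and $(\PF X)_I=X_{I\star[0]}$. The following statement
combines \cite[Theorem 6.3.2]{DK} with the theorem of \cite{FGKPW}, and shows that the retract
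criterion is necessary as well as sufficient.

\begin{cor}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ is $2$-Segal.
\item $\PI X$ and $\PF X$ are $1$-Segal.
\item Each of $X$ and $X^\rev$ is an initial retract of a $1$-Segal object.
\item $X$ is unital $2$-Segal.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:glue}, the $1$-Segal maps of $\PI X$ and $\PF X$ are the maps $X_n\to X(\Delta^\T)$
for the triangulations in which all triangles contain $0$, respectively $n$. So (i) implies (ii).
The inclusion $I\subset[0]\star I$ has the left inverse sending the new vertex to $\min I$, and
both maps are natural on $\Delta_{\min}$. Thus $X$ is an initial retract of $\PI X$, and $X^\rev$
is one of $\PI(X^\rev)=(\PF X)^\rev$. So (ii) implies (iii). Theorem \ref{thm:crit} leads from
(iii) to (iv), which contains (i).
\end{proof}

\section{2-Segal spaces from exact \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:wald}

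\subsection{Exact \texorpdfstring{$\infty$}{infinity}-categories}

As usual, a subcategory of an $\infty$-category is the preimage of a subcategory of its homotopy
category.

\begin{defi}[{\cite[\S 7.2]{DK}}]
An \emph{exact $\infty$-category} is a pointed $\infty$-category $\C$ with subcategories $\M$ and
$\E$ subject to three axioms.
\begin{enumerate}[label=(E\arabic*)]
\item Every equivalence lies in $\M$ and in $\E$.
\item\label{e2} All pushouts of morphisms in $\M$ exist and lie in $\M$. All pullbacks of
morphisms in $\E$ exist and lie in $\E$.
\item\label{e3} For a square
\[
\xymatrix{a\ar[r]^m\ar[d]&b\ar[d]^e\\ z\ar[r]&c}
\]
in which $z$ is a zero object, the condition ``$m\in\M$ and the square is coCartesian'' is
equivalent to the condition ``$e\in\E$ and the square is Cartesian''.
\end{enumerate}
A square satisfying the conditions in \ref{e3} is called a \emph{short exact sequence}.
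\end{defi}

The axioms are self-dual: $(\C^\op,\E^\op,\M^\op)$ is exact, and its short exact sequences are
those of $\C$ read backwards.

\subsection{The S-construction and filtered objects}

Let $T_n=\Fun([1],[n])$ be the poset of pairs $(i,j)$ with $0\le i\le j\le n$. For $F:T_n\to\C$
and $i\le j\le k$, denote by $F_{ijk}$ the square
\[
\xymatrix{F(i,j)\ar[r]\ar[d]&F(i,k)\ar[d]\\ F(j,j)\ar[r]&F(j,k).}
\]

\begin{defi}[{\cite[\S 7.3]{DK}}]\label{def:S}
The Kan complex $\SW_n\C\subset\Map(T_n,\C)$ is spanned by the diagrams $F$ in which the $F(i,i)$
are zero objects, the maps $F(i,j)\to F(i,k)$ lie in $\M$, the maps $F(i,k)\to F(j,k)$ lie in
$\E$, and the squares $F_{0jk}$ are coCartesian. As $[n]$ varies, these form the
\emph{Waldhausen S-construction} $\SW\C$.
\end{defi}

\begin{thm}\label{thm:main}
For every exact $\infty$-category $\C$, the simplicial space $\SW\C$ is unital $2$-Segal.
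\end{thm}

We begin with the $1$-Segal space of which $\SW\C$ will be an initial retract. Let
$\Ex\subset\Fun(\Delta^1\times\Delta^1,\C)$ be the full subcategory of short exact sequences, and
$\Mon\subset\Fun(\Delta^1,\C)$ the full subcategory on the morphisms in $\M$. Restriction to the
top edge is a functor $p:\Ex\to\Mon$. A chain $G:\Delta^n\to\M$ gives a functor $T_n\to\Mon$,
$(i,j)\mapsto(G_i\to G_j)$. We form the ordinary fiber product of simplicial sets
\[
Y_n=\Map(\Delta^n,\M)\times_{\Map(T_n,\Mon)}\Map(T_n,\Ex),
\]
which is functorial in $[n]\in\Delta$. A vertex of $Y_n$ is a chain $G$ together with a functor
$H:T_n\to\Ex$ of the form
\begin{equation}\label{eq:H}
H(i,j):\qquad\vcenter{\xymatrix{G_i\ar[r]\ar[d]&G_j\ar[d]\\ Z(i,j)\ar[r]&Q(i,j).}}
\end{equation}

\begin{lem}\label{lem:segal}
The simplicial space $Y$ is $1$-Segal.
\end{lem}

\begin{proof}
Consider a square as in \ref{e3}, with no condition on $z$. The span $z\leftarrow a\to b$ is a
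right Kan extension of the edge $a\to b$ if and only if $z$ is final, that is, a zero object. The
square is a left Kan extension of this span if and only if it is coCartesian. For an edge in
$\M$, both extensions exist, the second by \ref{e2}. Two applications of \ref{f:kan} show that $p$
is a trivial fibration. Then so is $Y_n\to\Map(\Delta^n,\M)$, which is a base change of
$\Map(T_n,p)$. These maps are natural in $[n]$, and \ref{f:nerve} applies.
\end{proof}

The next lemma is the third isomorphism theorem, $(G_k/G_i)/(G_j/G_i)\simeq G_k/G_j$.

\begin{lem}\label{lem:third}
Let $(G,H)$ be a vertex of $Y_n$, and let $Q:T_n\to\C$ be the lower right corner of $H$, as in
\eqref{eq:H}. Then every square $Q_{ijk}$ is a short exact sequence.
\end{lem}

\begin{proof}
We regard squares in $\C$ as morphisms in $\Fun(\Delta^1,\C)$. Restricting $H$ gives two
commutative diagrams in $\Fun(\Delta^1,\C)$:
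\[
\xymatrix@C=5pc{
\bigl(G_i\to Z(i,j)\bigr)\ar[r]^{H(i,j)}\ar[d]_{\simeq}&\bigl(G_j\to Q(i,j)\bigr)\ar[d]^{R_{ijk}}\\
\bigl(G_i\to Z(i,k)\bigr)\ar[r]^{H(i,k)}&\bigl(G_k\to Q(i,k)\bigr),}
\]
which defines the square $R_{ijk}$, and
\[
\xymatrix@C=5pc{
\bigl(G_j\to G_k\bigr)\ar[r]^-{R_{ijk}}\ar[d]_{\id}&\bigl(Q(i,j)\to Q(i,k)\bigr)\ar[d]^{Q_{ijk}}\\
\bigl(G_j\to G_k\bigr)\ar[r]^-{R_{jjk}}&\bigl(Q(j,j)\to Q(j,k)\bigr).}
\]
In each diagram the left side is an equivalence, hence a coCartesian square. By \ref{f:paste},
the right side is therefore coCartesian whenever the top and bottom are. The first diagram shows
that all $R_{ijk}$ are coCartesian, and the second then shows that all $Q_{ijk}$ are coCartesian.

Now $R_{ijk}$ exhibits $Q(i,j)\to Q(i,k)$ as a pushout of $G_j\to G_k$, so this map lies in $\M$.
Also $H(j,j)$ exhibits $Z(j,j)\to Q(j,j)$ as a pushout of an identity, so $Q(j,j)$ is a zero
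object. Thus $Q_{ijk}$ is short exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A diagram $F$ for which all $F_{ijk}$ are short exact satisfies Definition \ref{def:S}. By Lemma
\ref{lem:third}, evaluation at the lower right corner therefore defines a map $\rho:Y_n\to\SW_n\C$,
natural in $[n]\in\Delta$.

In the other direction, let $\varphi:T_n\to\Fun([1]\times[1],T_n)$ be the map of posets sending
$(i,j)$ to the square
\[
\xymatrix{(0,i)\ar[r]\ar[d]&(0,j)\ar[d]\\ (i,i)\ar[r]&(i,j).}
\]
For $F\in\SW_n\C$, the row $F(0,-)$ is a chain in $\M$, and $F\circ\varphi(i,j)=F_{0ij}$ is a short
exact sequence. So restriction defines a map of simplicial sets
\[
\sigma:\SW_n\C\lra Y_n,\qquad F\longmapsto\bigl(F(0,-),\,F\circ\varphi\bigr).
\]
It commutes strictly with all maps $[m]\to[n]$ taking $0$ to $0$. The lower right corner of
$\varphi(i,j)$ is $(i,j)$, so $\rho\sigma=\id$. Hence $\SW\C$ is an initial retract of $Y$, which is
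$1$-Segal by Lemma \ref{lem:segal}.

Applying Lemma \ref{lem:third} to $\sigma(F)$, we also see that $\SW_n\C$ is spanned exactly by the
diagrams $F$ with all $F_{ijk}$ short exact. This description is self-dual. Thus the natural
isomorphisms $\Fun([1],I)^\op\cong\Fun([1],I^\op)$, $(i,j)\mapsto(j,i)$, identify $(\SW\C)^\rev$ with
the simplicial space obtained from $\SW(\C^\op)$ by replacing each Kan complex with its opposite.
That replacement preserves initial retracts. It also preserves $1$-Segal spaces, since $K$ and
$K^\op$ have naturally homeomorphic realizations. By the previous paragraph applied to $\C^\op$,
the space $(\SW\C)^\rev$ is an initial retract of a $1$-Segal space as well. Theorem
\ref{thm:crit} completes the proof.
\end{proof}

\begin{rem}
The proof forms pushouts of morphisms in $\M$ only along maps $a\to 0$ and along the maps
$G_j\to Q(i,j)$, which lie in $\E$; dually for pullbacks. It therefore applies unchanged if
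\ref{e2} is required only for pushouts along $\E$ and pullbacks along $\M$, provided that all maps
$0\to a$ lie in $\M$ and all maps $a\to0$ lie in $\E$. These weaker axioms hold for the proto-exact
categories of \cite[\S 2.4]{DK} and for the proto-exact $\infty$-categories of \cite{DKbook}.
\end{rem}

\begin{rem}
The section $\sigma$ does not commute with the face map $\partial_0$: the space $Y$ drops the first
term of a chain, whereas $\SW\C$ divides by it. This is unavoidable in general, for a section
natural on all of $\Delta$ would make $\SW\C$ itself $1$-Segal.
\end{rem}

\end{document}
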